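\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\crit{\mathrm{crit}}

\begin{document}

\title[Initial magnetization of the stochastic Ising model]{Minimax estimation of the initial magnetization of the stochastic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin system on $\Z^d$ with known rates starts from an unknown and arbitrary law, and $n$ independent copies are observed at time $t$. Recovering the initial law is a deconvolution problem in which the noises acting at different sites interact. This law is known to be identifiable, and we ask how fast it can be estimated. For the Glauber dynamics of the Ising model with $d\geq2$ and $0<\beta<\beta_c$, we prove that the minimax risk for the initial magnetization lies between $cn^{-C/t}$ and $Cn^{-c/t}$, for all $n\geq 1$ and $t\geq1$. The parametric rate, which holds at all times in dimension one and for independent spins, is thus lost after a finite time. The lower bound is valid at every $\beta>0$. The estimator runs the dynamics further and extrapolates back to time zero. It has a polynomial rate for every finite range spin system.
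\end{abstract}

\maketitle

\section{Introduction}

Suppose that the data are
\begin{equation}\label{model}
Y_i=X_i(t),\qquad i=1,\dots,n,
\end{equation}
where $X_1(\cdot),\dots,X_n(\cdot)$ are independent copies of a spin system on $\{-1,1\}^{\Z^d}$. The flip rates and the time $t$ are known. The common law $\mu$ of the initial configurations $X_i(0)$ is unknown, and nothing is assumed about it. We want to estimate $\mu(f)$ for a function $f$ of finitely many spins, typically the magnetization at the origin.

When the spins flip independently, \eqref{model} is a convolution model. The theory of such models is well developed, see \cite{CH,Fan}, and \cite{Lac} for dependent hidden variables. It rests on the fact that the noise operator can be inverted frequency by frequency. For independent flips this gives an unbiased estimator and the rate $n^{-1/2}$, whatever $t$ is.

Much less is known when the spins interact. Chazottes, Collet and Redig \cite{CCR} prove that a finite range dynamics is injective on probability measures, so that $\mu$ is identifiable. Their result is qualitative. To our knowledge it has remained open at which rate $\mu(f)$ can be estimated, and in particular whether the parametric rate persists at all times. The closest quantitative results concern quantum spin systems. There, local observables are entire functions of time in dimension one \cite{Ar}, while Bouch \cite{Bo} constructs a planar model with a singularity at a finite imaginary time. His result is extended to standard Hamiltonians in \cite{Cao,ST}. Wild and Alhambra \cite{WA} use analytic continuation along a strip to compute local observables, at a cost which is polynomial in the precision with an exponent exponential in $t$.

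We answer the question for the stochastic Ising model in the whole high temperature phase. For $d\geq2$ and $0<\beta<\beta_c$, the minimax rate is $n^{-\alpha}$ with $\alpha$ of order $1/t$. In other words, the number of observations needed to reach a precision $\varepsilon$ is $\varepsilon^{-\Theta(t)}$, whereas $e^{2t}\varepsilon^{-2}$ observations suffice without interaction. An arbitrarily weak interaction moves the time into the exponent.

For the upper bound, continuation along a strip only gives an exponent $e^{-Ct}$. We show that the evolution of a local function stays bounded, uniformly in the initial configuration, on a complex domain which is almost a half-plane. For the lower bound, we show that the spectral measure of a spin has an exactly exponential tail. This part adapts the tree counting idea of \cite{Bo}.

Section 2 fixes the notations and the assumptions. The estimator is built in Section 3 and the results are stated in Section 4, together with the cases that we leave open. Section 5 treats a few classical systems. Section 6 contains the proofs.

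\section{Notations and Assumptions}

Let $\Omega=\{-1,1\}^{\Z^d}$. We write $\|g\|$ for the supremum norm of a function on $\Omega$ and $\|\sigma\|$ for the total variation norm of a signed measure. The set of the $2d$ nearest neighbors of $x$ is $\partial x$. For a finite set $A$ we put $\chi_A(\eta)=\prod_{x\in A}\eta_x$, and $f_0(\eta)=\eta_0$ is the spin at the origin.

The spin at $x$ flips at rate $c_x(\eta)$. If $\eta^x$ is the flipped configuration, we set
$$L_xg(\eta)=c_x(\eta)\big(g(\eta^x)-g(\eta)\big),\qquad L_V=\sum_{x\in V}L_x,\qquad L=L_{\Z^d}.$$
We use the following assumptions.
\begin{description}
\item[A1] The rates take values in $[0,1]$, and $c_x$ depends only on the spins in $x+[-r,r]^d$ for some integer $r\geq1$. We put $D=(2r+1)^d$.
\item[A2] The function $f$ depends only on the spins in a set $A$ of $a$ sites, and $\|f\|\leq1$.
\item[A3] We have $d\geq2$ and the rates are those of the heat bath Glauber dynamics at an inverse temperature $\beta>0$:
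$$c_x(\eta)=\tfrac12\big(1-\eta_x\tau_x(\eta)\big),\qquad \tau_x(\eta)=\tanh\Big(\beta\sum_{y\in\partial x}\eta_y\Big).$$
\item[A4] $\beta<\beta_c$, the critical inverse temperature of the Ising model on $\Z^d$.
\end{description}
Assumption A3 implies A1 with $r=1$. Under A1, $L$ generates a Feller semigroup $(P_s)$. For continuous $g$, $e^{sL_\Lambda}g\to P_sg$ in norm as the finite set $\Lambda$ increases to $\Z^d$, uniformly for $s$ in bounded intervals \cite[Chapter I]{Lig}.

Under A3, $\pi$ denotes any Gibbs measure on $\Omega$, and $\|\cdot\|_2$ is the norm of $L^2(\pi)$. The operators $P_s$ are self-adjoint contractions of this space \cite[Chapter IV]{Lig}. We write $\pi_V^\xi$ for the Gibbs measure in a finite set $V$ with boundary condition $\xi$. With $\kappa=1+e^{4d\beta}$, every configuration in $V$ has $\pi_V^\xi$-probability at least $\kappa^{-|V|}$.

The minimax risk over a class $\mathcal M$ of initial laws is
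$$\mathcal R_n(t,f,\mathcal M)=\inf_{\hat\theta}\sup_{\mu\in\mathcal M}\E|\hat\theta(Y_1,\dots,Y_n)-\mu(f)|.$$
We omit $\mathcal M$ when it consists of all probability measures on $\Omega$. We also consider the smaller class $\mathcal M_\pi=\{u\pi:\ u\geq0,\ \pi(u)=1,\ \|u\|_2\leq2\}$.

\section{Estimation procedure}

We first reduce the problem to the approximate solution of $P_tg=f$. We then describe the candidate functions $g$ and select one of them.

\subsection{Corrected test functions}

The averages of $f(X_i(0))$ are not observed. As is usual in deconvolution, we replace $f$ by a preimage under the noise operator and set
$$\hat\theta(g)=\frac1n\sum_{i=1}^ng(Y_i).$$

\begin{lem}\label{basic}
For every continuous $g$ we have $\E[g(Y_i)\mid X_i(0)]=P_tg(X_i(0))$, and
$$\E|\hat\theta(g)-\mu(f)|\leq|\mu(f-P_tg)|+\frac{\|g\|}{\sqrt n}.$$
\end{lem}

The first assertion is the definition of $P_t$, and the second is the bias-variance decomposition. The same computation can be made conditionally on the hidden variables, as in \cite{Lac}. No assumption on their dependence is then needed, a fact that we use in Corollary \ref{one}.

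\subsection{Extrapolation in time}

We shall see that $P_tg=f$ need not have a bounded solution. For a finitely supported signed measure $w$ on $[0,\infty)$, with total variation $|w|$, we consider instead
$$g_w=\int P_uf\,w(du).$$
We have $\|g_w\|\leq|w|$ and $P_tg_w=\int P_{t+u}f\,w(du)$. Thus $\hat\theta(g_w)$ is obtained by running the dynamics further from the observed configurations and by extrapolating the resulting curve back to time $0$. This is the principle of the simulation-extrapolation method of \cite{CS}, with linear weights in place of a parametric extrapolant.

\subsection{Choice of the weights}

For $0<\delta\leq1$ and $0<T\leq\infty$, let
$$\crit_\delta(w)=\|f-P_tg_w\|+\delta|w|,\qquad \omega(\delta,T)=\inf_{\operatorname{supp}w\subset[0,T]}\crit_\delta(w).$$
We take $\delta=n^{-1/2}$, choose $\tilde w$ with $\crit_\delta(\tilde w)\leq\omega(\delta,\infty)+\delta$, and define $\tilde\theta=\hat\theta(g_{\tilde w})$. The criterion is convex and involves only known quantities. By Lemma \ref{basic}, for every $T$,
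\begin{equation}\label{risk}
\sup_\mu\E|\tilde\theta-\mu(f)|\leq\omega(n^{-1/2},T)+n^{-1/2}.
\end{equation}
The quantity $\omega$ is a modulus of continuity, in the spirit of \cite{DL}.

\begin{lem}\label{dual}
There is a signed measure $\sigma$ such that $\|\sigma\|\leq1$, $\sigma(f)=\omega(\delta,T)$ and $|\sigma(P_sf)|\leq\delta$ for all $s\in[t,t+T]$.
\end{lem}

\section{Results}

We begin with what can be said without any structure.

\begin{thm}\label{general}
Assume A1 and A2.
\begin{enumerate}
\item If $d=1$, or if $t<1/(4D)$, there is a continuous $g$ with $P_tg=f$. Hence $\mathcal R_n(t,f)\leq\|g\|\,n^{-1/2}$.
\item There is a universal constant $c>0$ such that, for all $d$, $t$ and $n$,
$$\sup_\mu\E|\tilde\theta-\mu(f)|\leq(2^{a+1}+1)\,n^{-c\exp(-6\pi Dt)}.$$
\end{enumerate}
\end{thm}

The first point rests on known analyticity estimates \cite{Ar,CCR}. The second uses continuation along a strip, as in \cite{WA}. It shows that the rate is always polynomial. For the Ising model the same estimator does much better.

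\begin{thm}\label{upper}
Assume A2--A4. There are $c=c(d,\beta)>0$ and $C=C(d,\beta,a)$ such that, for all $t\geq1$ and $n\geq1$,
$$\sup_\mu\E|\tilde\theta-\mu(f)|\leq Cn^{-c/t},$$
where the supremum runs over all probability measures on $\Omega$.
\end{thm}

The order $1/t$ of the exponent cannot be improved, at any temperature.

\begin{thm}\label{lower}
Assume A3. There are $c,C>0$, depending only on $d$ and $\beta$, such that for all $t\geq1$ and $n\geq1$,
$$\mathcal R_n(t,f_0)\geq\mathcal R_n(t,f_0,\mathcal M_\pi)\geq cn^{-C/t}.$$
\end{thm}

These theorems have the following consequences.

\begin{cor}\label{rates}
Assume A3 and A4. With constants depending only on $d$ and $\beta$, the following holds.
\begin{enumerate}
\item For all $t\geq1$ and $n\geq1$, $\ cn^{-C/t}\leq\mathcal R_n(t,f_0)\leq Cn^{-c/t}$.
\item There is $t_*\in(0,\infty)$ such that $\sqrt n\,\mathcal R_n(t,f_0)$ is bounded for $t<t_*$ and unbounded for $t>t_*$.
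\item For all $t\geq1$ and all probability measures $\mu,\mu'$,
$$|\mu(f_0)-\mu'(f_0)|\leq C\|\mu P_t-\mu'P_t\|^{c/t}.$$
No such inequality holds with an exponent larger than $C/t$.
\end{enumerate}
\end{cor}

The third point is the quantitative form of the injectivity result of \cite{CCR} for this model, with the optimal order of the H\"older exponent.

Independent copies are not essential for the upper bound. They can be replaced by the different sites of a single system, started from any configuration.

\begin{cor}\label{one}
Assume A3 and A4. Let $t\geq1$ and let $V$ be a set of $N$ sites. There is an estimator $\check\theta$, a function of one configuration $X(t)$, such that
$$\sup_{\eta\in\Omega}\E\Big[\,\Big|\check\theta-\frac1N\sum_{x\in V}\eta_x\Big|\ \Big|\ X(0)=\eta\Big]\leq CN^{-c/t},$$
where $c,C>0$ depend only on $d$ and $\beta$.
\end{cor}

Finally, on the class $\mathcal M_\pi$ the restriction on the temperature can be removed, so that Theorem \ref{lower} is matched for every $\beta>0$.

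\begin{thm}\label{warm}
Assume A2 and A3. There is $c=c(d)>0$ such that $\mathcal R_n(t,f,\mathcal M_\pi)\leq 2^{a+3}n^{-c/t}$ for all $t\geq1$ and $n\geq1$.
\end{thm}

Three questions are not settled here. We do not identify $t_*$ or the constant in the exponent. For $\beta\geq\beta_c$ and an arbitrary initial law, we only know that the exponent lies between $ce^{-Ct}$ and $C/t$. We also prove no lower bound in the setting of Corollary \ref{one}.

\section{Examples}

\subsection{Independent flips}

If $c_x=1/2$, which corresponds to $\beta=0$, then $P_tf_0=e^{-t}f_0$. The choice $g=e^tf_0$ gives $\mathcal R_n(t,f_0)\leq e^tn^{-1/2}$. Time affects only the constant.

\subsection{Ising chain and voter model}

Let $c_x(\eta)=\frac12(1-\eta_x\sum_yp(x,y)\eta_y)$, where $p$ has finite range and $\sum_y|p(x,y)|\leq1$. This covers the voter model in any dimension, and the Ising chain, for which $p(x,x\pm1)=\tanh(2\beta)/2$. The generator acts on linear functions as the matrix $p-I$. Therefore $g(\eta)=\sum_y(e^{t(I-p)})_{0y}\,\eta_y$ solves $P_tg=f_0$, and
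$$\mathcal R_n(t,f_0)\leq e^{2t}n^{-1/2}.$$
So interaction in dimension $d\geq2$ does not by itself destroy the parametric rate.

\subsection{Ising model on the square lattice}

For $d=2$, the function $\tau_x$ contains the four products of three neighboring spins, each with the coefficient
$$b=\frac{\tanh4\beta-2\tanh2\beta}8<0.$$
These terms are responsible for Theorem \ref{lower}. Corollary \ref{rates} applies for $0<\beta<\frac12\ln(1+\sqrt2)$. Its first point says that the smallest sample size $n$ giving a risk at most $\varepsilon$ satisfies
$$c\,t\ln(1/\varepsilon)\leq\ln n\leq C\,t\ln(1/\varepsilon)$$
for all $t\geq1$ and all $\varepsilon$ below a constant $\varepsilon_0(\beta)$.

\section{Proofs}

The letters $c$ and $C$ stand for positive constants which may change from line to line. Unless stated otherwise they depend only on $d$ and $\beta$. The auxiliary Lemmas \ref{words}--\ref{tree} are gathered in Subsection \ref{tech}. Throughout we put
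$$\rho=\frac1{12D},\qquad\mathcal S=\{z\in\mathbb C:\ \Re z>-\rho,\ |\Im z|<\rho\}.$$

\subsection{Proof of Lemma \ref{dual}}

Equip $C(\Omega)\oplus\ell^1([0,T])$ with the sum of the two norms. Then $\omega(\delta,T)$ is the distance from $(f,0)$ to the subspace formed by the pairs $(P_tg_w,\delta w)$. By the Hahn--Banach theorem there is a functional $(\sigma,\phi)$, with $\|\sigma\|\leq1$ and $\sup|\phi|\leq1$, which vanishes on this subspace and satisfies $\sigma(f)=\omega(\delta,T)$. Taking for $w$ a point mass at $u$ gives $\sigma(P_{t+u}f)=-\delta\phi(u)$.

\subsection{Proof of Theorem \ref{general}}

In both cases of the first point, Lemma \ref{words} shows that
$$g=\sum_{k\geq0}\frac{(-t)^k}{k!}\sum_{x_1,\dots,x_k}L_{x_k}\cdots L_{x_1}f$$
converges absolutely. By dominated convergence $e^{-tL_\Lambda}f\to g$ in norm. The contractions $e^{tL_\Lambda}$ converge strongly to $P_t$, so $P_tg=\lim e^{tL_\Lambda}e^{-tL_\Lambda}f=f$. We conclude with Lemma \ref{basic}.

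For the second point, write $z\in\mathcal S$ as $s+\zeta$ with $s\geq0$ and $|\zeta|\leq\sqrt2\rho$. Since $4D|\zeta|\leq1/2$ and $e^{sL_\Lambda}$ is a contraction, Lemma \ref{words} gives
\begin{equation}\label{strip}
\|e^{zL_\Lambda}f\|\leq2^{a+1}\qquad\text{for all }z\in\mathcal S\text{ and all finite }\Lambda.
\end{equation}
Let $\sigma$ be given by Lemma \ref{dual} with $T=\rho$, and let $G(z)=2^{-a-1}\sigma(e^{zL_\Lambda}f)$. This is an entire function with $|G|\leq1$ on $\mathcal S$. If $\Lambda$ is large enough, $|G|\leq\delta$ on $[t,t+\rho]$. Lemma \ref{segment}(2) yields
$$\omega(\delta,\rho)=2^{a+1}G(0)\leq2^{a+1}\delta^{(c_0/10)\exp(-6\pi Dt)},$$
and we apply \eqref{risk}.

\subsection{Proof of Theorem \ref{upper}}

The main step is to enlarge the domain in \eqref{strip}.

\begin{prop}\label{domain}
Assume A2--A4. There are $R=R(d,\beta)\geq1$ and $M=M(d,\beta,a)$ such that $\|e^{zL_\Lambda}f\|\leq M$ for every finite $\Lambda$ and every $z$ in
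$$\mathcal P=\{z\in\mathbb C:\ \Re z>R(1+|\Im z|)^{1/2}\}.$$
\end{prop}

We may assume $M\geq2^{a+1}$. Choose $R'$ such that $R'/\sqrt2>R(2+R')^{1/2}$, and set
$$\varphi(\zeta)=\zeta+R'\sqrt{\zeta+1},\qquad\Re\zeta>0.$$
For such $\zeta$ we have $|\zeta+1|\geq1$, and therefore
$$\Re\varphi(\zeta)\geq\frac{R'}{\sqrt2}|\zeta+1|^{1/2},\qquad1+|\Im\varphi(\zeta)|\leq(2+R')|\zeta+1|.$$
Thus $\varphi$ maps the right half-plane into $\mathcal P$.

Let $t\geq1$ and $T=(1+2R')t$, so that $\varphi([t,2t])\subset[t,t+T]$. Take $\sigma$ from Lemma \ref{dual} and put $G(z)=\sigma(e^{zL_\Lambda}f)/M$. Then $|G|\leq1$ on $\mathcal S\cup\mathcal P$, and $|G|\leq\delta$ on $[t,t+T]$ for large $\Lambda$. We apply Lemma \ref{segment}(1) to $G\circ\varphi$ with $v=t$. For real $\zeta\in[1,1+\rho]$ we have $t\zeta/(\zeta+2t)^2\geq1/(16t)$, hence
$$|G(\varphi(\zeta))|\leq\delta^{c_0/(16t)}.$$
Since $\varphi'\geq1$ on the positive axis, this bound on $G$ holds on $[s_1,s_1+\rho]$, where $s_1=\varphi(1)$ does not depend on $t$. Lemma \ref{segment}(2) then gives $|G(0)|\leq\delta^{c/t}$. We have proved that
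\begin{equation}\label{omega}
\omega\big(\delta,(1+2R')t\big)\leq M\delta^{c/t},\qquad0<\delta\leq1,\quad t\geq1.
\end{equation}
The theorem follows from \eqref{risk}.

\subsection{Proof of Proposition \ref{domain}}

We expand over clusters of cubes whose size depends on $z$. Related expansions are used for quantum systems in \cite{MYLZ}.

Fix $z\in\mathcal P$ and let $p=\Re z$. Then $p>R\geq1$ and $|z|+2\leq4p^2$. Let $\gamma$ be the constant of Lemma \ref{ultra}, and set
$$\ell=\lceil Kp^4\rceil,\qquad p_0=\frac d{2\gamma}\ln\ell.$$
The constant $K\geq1$ is chosen below and depends only on $d$ and $\beta$. After that we take $R$ so large that, for every $p>R$,
\begin{equation}\label{choice}
p_0+1\leq p\quad\text{and}\quad\ell^d\,\frac{(2d(p_0+2))^{k}}{k!}\leq e^{-\ell},\quad\text{where }k=\lfloor\ell/2\rfloor.
\end{equation}
This is possible because $p_0$ is logarithmic in $\ell$.

Partition $\Z^d$ into cubes of side $\ell$. For a set $\Gamma$ of cubes meeting $\Lambda$, let $L_\Gamma$ be the sum of the $L_x$ over the sites of $\Lambda$ covered by $\Gamma$. Define the entire functions
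$$F_\Gamma(\zeta)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}e^{\zeta L_{\Gamma'}}f.$$
By M\"obius inversion, $e^{\zeta L_\Lambda}f=\sum_\Gamma F_\Gamma(\zeta)$. We write $m=|\Gamma|$ and proceed in four steps.

\begin{enumerate}
\item \emph{Bound on a half-plane.} Each $L_{\Gamma'}$ involves at most $m\ell^d$ sites, and $e^{2\gamma p_0}=\ell^d$. So Lemma \ref{ultra} gives
\begin{equation}\label{half}
\|F_\Gamma(\zeta)\|\leq(2\kappa)^m\qquad\text{if }\Re\zeta\geq p_0.
\end{equation}

\item \emph{Clusters which contribute.} For real $s\geq0$, we realize the processes with generators $L_{\Gamma'}$, $\Gamma'\subset\Gamma$, with the same clocks and the same initial configuration, as in Lemma \ref{chains}. Suppose that for some $Q\in\Gamma$ there is no chain from $Q$ to $A$ inside $\Gamma$ before time $s$. Then, for each $\Gamma'\subset\Gamma\setminus\{Q\}$, the processes associated with $\Gamma'$ and $\Gamma'\cup\{Q\}$ agree on $A$ at time $s$. The terms of the alternating sum cancel in pairs. Hence
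\begin{equation}\label{cancel}
\|F_\Gamma(s)\|\leq2^m\,\mathbb P(\text{every }Q\in\Gamma\text{ is joined to }A\text{ by a chain inside }\Gamma).
\end{equation}
In particular $F_\Gamma$ vanishes on $[0,\infty)$, and so identically, unless each connected component of $\Gamma$ contains a cube meeting $A$. Here two cubes are adjacent when they share a face. Such a set $\Gamma$ is determined by at most $a+2dm$ successive membership queries: one examines the cubes meeting $A$, then the neighbors of the cubes already found. So at most $2^a4^{dm}$ sets of size $m$ contribute.

\item \emph{Bound on a real segment.} Let $m\geq m_0=2\cdot3^da$ and $0\leq s\leq p_0+2$. At least $m/2$ cubes of $\Gamma$ are at sup-distance more than $\ell$ from $A$. Among them, at least $m/2^{d+1}$ have indices in the same class modulo $2$, and these are at mutual distance more than $\ell$. Consider one of these cubes $Q$. A chain from $Q$ to $A$ has more than $k$ rings, and its first $k$ rings take place within distance $\ell/2$ of $Q$. By Lemma \ref{chains} and \eqref{choice}, the probability that a chain of $k$ rings starts in $Q$ is at most $e^{-\ell}$. For the selected cubes these events involve disjoint sets of clocks, so they are independent. Thus \eqref{cancel} gives
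\begin{equation}\label{real}
\|F_\Gamma(s)\|\leq2^m\exp(-\ell m/2^{d+1}).
\end{equation}

\item \emph{Interpolation.} Let $m\geq m_0$ and $\eta\in\Omega$. By \eqref{half} and \eqref{real}, Lemma \ref{segment}(1) applies with $v=1$ to $H(\zeta)=(2\kappa)^{-m}F_\Gamma(p_0+\zeta)(\eta)$. At $\zeta=z-p_0$ we have $\Re\zeta\geq1$ and $(|\zeta|+2)^2\leq16p^4\leq16\ell/K$. Therefore
$$\|F_\Gamma(z)\|\leq(2\kappa)^m\exp(-c_0Km/2^{d+5}).$$
\end{enumerate}

We now choose $K$ such that $4^d\cdot2\kappa\exp(-c_0K/2^{d+5})\leq1/2$. Summing over $\Gamma$, and using \eqref{half} when $m<m_0$, we get
$$\|e^{zL_\Lambda}f\|\leq2^a\sum_{m<m_0}(4^d\cdot2\kappa)^m+2^a\sum_{m\geq m_0}2^{-m}.$$
The right side depends neither on $z$ nor on $\Lambda$.

\subsection{Proof of Theorem \ref{lower}}

Let $\nu$ be the spectral measure of $f_0$ for the nonnegative self-adjoint operator $-L$ on $L^2(\pi)$, so that $\pi(f_0P_sf_0)=\int e^{-s\lambda}\nu(d\lambda)$.

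\begin{prop}\label{tail}
Under A3, $\ \nu((\lambda,\infty))\geq e^{-C\lambda}$ for all $\lambda\geq1$.
\end{prop}

Lemma \ref{words} shows that $\nu$ has an exponential moment, so its tail is exactly of exponential order. In particular the Taylor series in time of the equilibrium autocorrelation has a finite radius of convergence.

Fix $\lambda\geq1$. Let $h$ be the spectral projection of $f_0$ on $(\lambda,\infty)$, normalized so that $\|h\|_2=1$. Then
$$\pi(h)=0,\qquad\pi(f_0h)=\nu((\lambda,\infty))^{1/2},\qquad\|P_th\|_2\leq e^{-t\lambda}.$$
The positive and negative parts $h_+$ and $h_-$ have the same mean $q\leq1/2$. Define $\mu_\pm=(1-q+h_\pm)\pi$. These are probability measures in $\mathcal M_\pi$, and $\mu_+-\mu_-=h\pi$. By reversibility, $\mu_\pm P_t$ has density $1-q+P_th_\pm\geq1/2$. Hence
\begin{equation}\label{pair}
\mu_+(f_0)-\mu_-(f_0)\geq e^{-C\lambda},\qquad\chi^2(\mu_+P_t,\mu_-P_t)\leq2e^{-2t\lambda}.
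\end{equation}
Take $\lambda=1+\ln(4n)/(2t)$. The $\chi^2$ divergence is then at most $1/(2n)$. The divergence between the laws of the two samples is at most $e^{1/2}-1<1$, so the overlap of these laws is at least $1/2$. For every estimator, it follows that
$$\E_{\mu_+}|\hat\theta-\mu_+(f_0)|+\E_{\mu_-}|\hat\theta-\mu_-(f_0)|\geq\tfrac12e^{-C\lambda}=\tfrac12e^{-C}(4n)^{-C/(2t)}.$$
Since $t\geq1$, this proves the theorem.

\subsection{Proof of Proposition \ref{tail}}

We bound the moments of $\nu$ from below through the terms of highest degree in $L^kf_0$. For a finite set $S$,
$$L\chi_S=\sum_{x\in S}\big(\chi_{S\setminus\{x\}}\tau_x-\chi_S\big).$$
The function $\tau_x$ is odd and symmetric in the spins of $\partial x$. So it is a combination of the $\chi_B$ with $B\subset\partial x$ and $|B|$ odd. All those with $|B|=2d-1$ have the same coefficient $b$, and $b\neq0$ by Lemma \ref{coef}.

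One application of $L$ therefore raises the degree by at most $2d-2>0$. The terms which achieve this correspond to the moves
$$S\longmapsto(S\setminus\{x\})\cup B,\qquad x\in S,\quad B\subset\partial x,\quad|B|=2d-1,\quad B\cap S=\emptyset.$$
We call \emph{history} a sequence of such moves starting from $\{0\}$. The polynomial $L^kf_0$ has degree at most $1+(2d-2)k$. If $S$ has this cardinality, the coefficient of $\chi_S$ in $L^kf_0$ is $b^k$ times the number of histories of length $k$ which end in $S$. No cancellation occurs.

To extract this coefficient, let
$$\psi(\eta)=\frac{2^{-|S|}\chi_S(\eta)}{\pi_S^\eta(\eta_S)},\qquad\text{so that }\|\psi\|\leq\kappa^{|S|}.$$
Conditioning on the spins outside $S$ shows that $\pi(\psi\chi_S)=1$, and that $\pi(\psi\chi_{S'})=0$ whenever $S'$ does not contain $S$. The coefficient of $\chi_S$ is thus $\pi(\psi L^kf_0)$, which is at most $\kappa^{|S|}\|L^kf_0\|_2$ in absolute value.

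Now let $k=k_j$ and $S=S_j$ be given by Lemma \ref{tree}. We obtain $\|L^kf_0\|_2\geq c^kk!$. So there is $\epsilon\in(0,1)$, independent of $j$, such that
$$\int\lambda^{2k}\nu(d\lambda)=\|L^kf_0\|_2^2\geq(2\epsilon k)^{2k}.$$
On the other hand $\int\lambda^{4k}\nu(d\lambda)\leq\|L^{2k}f_0\|^2\leq(Ck)^{4k}$ by Lemma \ref{words}. Splitting the first integral at $\epsilon k$ and using the Cauchy--Schwarz inequality gives
$$(2\epsilon k)^{2k}\leq(\epsilon k)^{2k}+(Ck)^{2k}\,\nu((\epsilon k,\infty))^{1/2}.$$
Hence $\nu((\epsilon k_j,\infty))\geq(\epsilon/C)^{4k_j}$. Given $\lambda\geq1$, take the smallest $j$ with $\epsilon k_j\geq\lambda$. The ratios $k_{j+1}/k_j$ are bounded, so $k_j\leq C\lambda$ and the proposition follows.

\subsection{Proof of Theorem \ref{warm}}

We replace $\|f-P_tg_w\|$ by $\|f-P_tg_w\|_2$ in the criterion, and call $\omega_2(\delta)$ its infimum for $T=\infty$. For $\mu\in\mathcal M_\pi$ the bias is at most $2\|f-P_tg_w\|_2$. So Lemma \ref{basic} gives $\mathcal R_n(t,f,\mathcal M_\pi)\leq2\omega_2(n^{-1/2})$.

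The proof of Lemma \ref{dual} provides $h$ with $\|h\|_2\leq1$, $\pi(hf)=\omega_2(\delta)$ and $|\pi(hP_sf)|\leq\delta$ for all $s\geq t$. By the spectral theorem and Lemma \ref{words}, $z\mapsto e^{zL}f$ is analytic in $L^2(\pi)$ for $\Re z>-\rho$, with
$$\|e^{zL}f\|_2\leq\sum_k\frac{\rho^k}{k!}\|L^kf\|\leq2^{a+1}.$$
We apply Lemma \ref{segment}(1) to $H(\zeta)=2^{-a-1}\pi(h\,e^{(\zeta-\rho)L}f)$, with $v=t+\rho$, at the point $\zeta=\rho$. This yields $\omega_2(\delta)\leq2^{a+1}\delta^{c_0\rho/(18t)}$.

\subsection{Proof of Corollary \ref{rates}}

The first point combines Theorems \ref{upper} and \ref{lower}.

For the second, note that $\mathcal R_n(t,f_0)$ is nondecreasing in $t$, since a later observation can be simulated from an earlier one. The sequence $\sqrt n\,\mathcal R_n(t,f_0)$ is bounded for small $t$ by Theorem \ref{general}, and unbounded for large $t$ by Theorem \ref{lower}.

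For the third, let $\sigma=(\mu-\mu')/2$ and let $\delta\in(0,1]$ satisfy $\delta\geq\|\sigma P_t\|$. Then $|\sigma(f_0)|\leq\crit_\delta(w)$ for every $w$, and \eqref{omega} gives the inequality. The pairs in \eqref{pair} satisfy $\|\mu_+P_t-\mu_-P_t\|\leq\|P_th\|_2\leq e^{-t\lambda}$. Letting $\lambda\to\infty$ excludes the exponents larger than $C/t$.

\subsection{Proof of Corollary \ref{one}}

We work conditionally on $X(0)=\eta$. Let $\bar f=N^{-1}\sum_{x\in V}\chi_{\{x\}}$. We first show that
\begin{equation}\label{var}
\operatorname{Var}\bar f(X(s))\leq Cs^d/N,\qquad s\geq1.
\end{equation}
Let $Z_x$ be the spin at $x$ at time $s$. Let $Z_x^k$ be the value obtained when only the clocks at graph distance less than $k$ from $x$ are used. By Lemma \ref{chains},
$$\mathbb P(Z_x\neq Z_x^k)\leq\frac{(2ds)^{k+1}}{(k+1)!}\leq e^{-k}\qquad\text{if }k\geq2de^2s.$$
When $x$ and $y$ are at graph distance at least $2k$, the variables $Z_x^k$ and $Z_y^k$ are independent, so that $|\operatorname{Cov}(Z_x,Z_y)|\leq8e^{-k}$. Summing over $y$ proves \eqref{var}.

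Let $w$ be supported in $[0,(1+2R')t]$ and put $\check\theta=\int P_u\bar f(X(t))\,w(du)$. By translation invariance, its bias is at most $\|f_0-P_tg_w\|$, where $g_w$ is built from $f_0$. Since $P_u\bar f(X(t))$ is a conditional expectation of $\bar f(X(t+u))$, \eqref{var} bounds the standard deviation of $\check\theta$ by $\delta|w|$, with $\delta=Ct^{d/2}N^{-1/2}$.

If $\delta\leq1$, \eqref{omega} provides $w$ for which the risk is at most $2M\delta^{c/t}$. If $\delta>1$, the choice $w=0$ satisfies the same bound. It remains to note that $(Ct^{d/2})^{c/t}$ is bounded for $t\geq1$.

\subsection{Technical Lemmas}\label{tech}

\begin{lem}\label{words}
Under A1 and A2, let $W_k=\sum_{x_1,\dots,x_k}\|L_{x_k}\cdots L_{x_1}f\|$. Then $W_k\leq2^a(4D)^kk!$. If $d=1$, then moreover $\sum_kW_ks^k/k!<\infty$ for every $s>0$.
\end{lem}

\emph{Proof of Lemma \ref{words}.}
Each term is at most $2^k$. It vanishes unless every $x_j$ belongs to the union of $A$ and of the boxes $x_i+[-r,r]^d$, $i<j$. The number of such sequences is at most
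$$\prod_{j=0}^{k-1}(a+jD)\leq D^kk!\binom{a+k-1}k\leq2^a(2D)^kk!.$$

If $d=1$, we argue as in \cite{Ar}. Enlarge $A$ to an interval of $a'$ sites, so that the above unions are intervals. A step which enlarges the current interval has at most $2r$ choices and adds at most $2r$ sites. The number of sequences with exactly $j$ such steps is thus at most $\binom kj(2r)^j(a'+2rj)^{k-j}$. Summing over $k$ and $j$ gives $\sum_kW_ks^k/k!\leq\exp(2a's+4rse^{4rs})$.

\medskip
The next lemma is a form of the classical two constants theorem.

\begin{lem}\label{segment}
There is a universal $c_0\in(0,1]$ such that the following holds for all $\delta\in(0,1]$.
\begin{enumerate}
\item If $H$ is analytic with $|H|\leq1$ on $\{\Re\zeta>0\}$, and $|H|\leq\delta$ on $[v,2v]$ for some $v>0$, then
$$|H(\zeta)|\leq\delta^{\,c_0v\Re\zeta/(|\zeta|+2v)^2}.$$
\item If $G$ is analytic with $|G|\leq1$ on $\mathcal S$, and $|G|\leq\delta$ on $[s,s+\rho]$ for some $s\geq0$, then $|G(0)|\leq\delta^{(c_0/10)\exp(-\pi s/(2\rho))}$.
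\end{enumerate}
\end{lem}

\emph{Proof of Lemma \ref{segment}.}
By scaling we may take $v=1$. The function
$$U(\zeta)=\int_1^2\ln\Big|\frac{\zeta+u}{\zeta-u}\Big|\,du$$
is continuous on the closed half-plane and harmonic off $[1,2]$. It vanishes on the imaginary axis and at infinity. Let $U^*$ be its maximum. The function $\ln|H|+\ln(1/\delta)U/U^*$ is subharmonic off $[1,2]$, and its upper limits on the boundary and at infinity are nonpositive. So it is nonpositive. Finally,
$$\ln\Big|\frac{\zeta+u}{\zeta-u}\Big|=-\frac12\ln\Big(1-\frac{4u\Re\zeta}{|\zeta+u|^2}\Big)\geq\frac{2\Re\zeta}{(|\zeta|+2)^2},$$
which proves the first point with $c_0=\min(1,2/U^*)$.

For the second, $z\mapsto\sinh(\pi(z+\rho)/(2\rho))$ maps $\mathcal S$ conformally onto the half-plane. It sends $0$ to $\zeta_0=\sinh(\pi/2)$ and $s$ to some $v\geq\zeta_0$, and the image of $[s,s+\rho]$ contains $[v,2v]$. The first point gives an exponent at least $c_0\zeta_0/(9v)$, and $\zeta_0/v\geq(1-e^{-\pi})e^{-\pi s/(2\rho)}$.

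\begin{lem}\label{ultra}
Under A3 and A4 there is $\gamma>0$ such that, for every finite $V$, every $g$ and every $z$ with $\Re z\geq0$,
$$\|e^{zL_V}g\|\leq\kappa^{|V|\exp(-2\gamma\Re z)}\|g\|.$$
\end{lem}

\emph{Proof of Lemma \ref{ultra}.}
We use the logarithmic Sobolev inequality of Bauerschmidt and Dagallier \cite[Theorem 1.1]{BD}. For a ferromagnetic Ising model on a finite set with an arbitrary external field, it bounds the inverse of the logarithmic Sobolev constant in terms of the zero field susceptibilities at inverse temperatures up to $\beta$. A boundary condition acts as an external field. By the Griffiths inequalities, these susceptibilities are at most that of $\Z^d$ at $\beta$, which is finite for $\beta<\beta_c$ \cite{ABF}. Since the heat bath rates are at least $1/\kappa$, there is $\gamma=\gamma(d,\beta)>0$ such that
$$\operatorname{Ent}_{\pi_V^\xi}(u^2)\leq\frac2\gamma\,\pi_V^\xi(-uL_Vu)\qquad\text{for all }V,\ \xi\text{ and }u.$$
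By Gross's theorem \cite[Theorem 3.5]{DSC}, $e^{pL_V}$ is then a contraction from $L^2(\pi_V^\xi)$ to $L^q(\pi_V^\xi)$ for $q=1+e^{2\gamma p}$. This extends to complex functions because $|e^{pL_V}u|\leq e^{pL_V}|u|$.

Write $z=p+iy$ and fix the spins outside $V$ equal to $\xi$. The operator $e^{iyL_V}$ is unitary on $L^2(\pi_V^\xi)$, so the $L^q$ norm of $e^{zL_V}g$ is at most $\|g\|$. As in \cite{SZ}, we pass to the supremum norm by using that each configuration has probability at least $\kappa^{-|V|}$. This costs a factor $\kappa^{|V|/q}$.

\medskip
For the next lemma, recall the graphical construction under A3. Each site carries a Poisson clock of rate one, and each ring has an independent uniform mark in $[0,1]$. At a ring at $x$, the spin becomes $+1$ if the mark is at most $(1+\tau_x)/2$, and $-1$ otherwise. Using only the clocks of $V$ gives a process $X^V$ with generator $L_V$. A \emph{chain} before time $s$ is a sequence of rings at increasing times in $[0,s]$, located at successive nearest neighbors.

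\begin{lem}\label{chains}
The probability that a chain of $k$ rings before time $s$ starts at a given site, or that one ends at a given site, is in each case at most $(2ds)^k/k!$. Let $V\subset V'$, and let $X^V$ and $X^{V'}$ have the same initial configuration. If they differ on $A$ at time $s$, there is a chain inside $V'$ from $V'\setminus V$ to $A$.
\end{lem}

\emph{Proof of Lemma \ref{chains}.}
There are $(2d)^{k-1}$ sequences of sites, and each carries on average $s^k/k!$ chains. This gives the first assertion. A disagreement at a site was produced at its last ring. Either this site belongs to $V'\setminus V$, or one of its neighbors disagreed just before that ring. We iterate backwards in time. By the first assertion the procedure stops almost surely.

\begin{lem}\label{coef}
Let $B\subset\partial x$ with $|B|=2d-1$, and put $u_j=(j+\frac12)\pi/\beta$. The coefficient of $\chi_B$ in $\tau_x$ is
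$$b=(-1)^{d-1}\frac{2(2d-1)!}\beta\sum_{j\geq0}\ \prod_{l=1}^d\frac1{u_j^2+4l^2}\neq0.$$
\end{lem}

\emph{Proof of Lemma \ref{coef}.}
Let $q=2d-1$, $\phi(y)=\tanh(\beta y)$ and $\nabla\phi(y)=\phi(y+1)-\phi(y-1)$. Averaging $\chi_B\tau_x$ over uniform spins, and using that $\nabla^q\phi$ is even, we get $b=2^{-q}\nabla^q\phi(1)$. For real $y$,
$$\phi(y)=\frac2\beta\sum_{j\geq0}\Re\frac1{y-iu_j},\qquad\nabla^q\frac1{y-iu}=\frac{(-2)^qq!}{\prod_{l=0}^q(y+q-2l-iu)}.$$
At $y=1$ the last product equals $(2d-iu)(-iu)(-1)^{d-1}\prod_{l=1}^{d-1}(u^2+4l^2)$. The real part of its inverse is $(-1)^d\prod_{l=1}^d(u^2+4l^2)^{-1}$, which gives the formula.

\medskip
The last lemma follows the idea of Bouch \cite{Bo} that some lattice trees can be grown in factorially many ways. We use the classical H-tree in place of his trees, because we need sizes with bounded ratios. We must also prevent the moves from colliding.

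\begin{lem}\label{tree}
Let $d\geq2$. For each $j\geq0$ there are an integer $k_j\in[4\cdot2^j,13\cdot2^j]$ and a set $S_j$ such that at least $k_j!\,e^{-Ck_j}$ histories of length $k_j$ end in $S_j$. The constant $C$ is universal.
\end{lem}

\emph{Proof of Lemma \ref{tree}.}
\emph{The tree.} We work in a coordinate plane. Let $l_j=2^{\lfloor j/2\rfloor}$. For a site $v$ and a unit vector $e$, define $\mathcal H_j(v,e)$ recursively. It contains the segment from $v$ to $v'=v+l_je$, called a stem of order $j$. If $j\geq1$, it also contains the two trees $\mathcal H_{j-1}(v',e')$ with $e'\perp e$, and $v'$ is called a junction.

Since $l_{j-2}+l_{j-4}+\cdots=l_j-1$, every vertex $u\neq v$ of $\mathcal H_j(v,e)$ satisfies $(u-v)\cdot e\geq1$. Applied to the two subtrees, this shows that apart from $v'$ they lie strictly on opposite sides of the line carrying the stem. By induction $\mathcal H_j$ has no self-intersection. Its number of edges is $\sum_{i\leq j}2^{j-i}l_i\in[2^j,3\cdot2^j]$.

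Let $\mathcal T$ be $\mathcal H_j(0,e_1)$ dilated by a factor $4$, each edge becoming a path of four edges. It is rooted at $0$, and we let $k_j$ be its number of vertices.

\emph{The number of orders.} Call an order of the vertices admissible if each vertex comes after its parent. By the hook formula for trees \cite[Lemma 6.2]{Bo}, there are $k_j!/\prod_xn_x$ admissible orders, where $n_x$ is the size of the subtree rooted at $x$. The stems of order $i$ carry $4l_i2^{j-i}$ vertices besides their starting points, and $n_x\leq12\cdot2^i$ for these vertices. Hence
$$\sum_{x\in\mathcal T}\ln n_x\leq\ln k_j+4\cdot2^j\sum_{i\geq0}2^{-i/2}\ln(12\cdot2^i)\leq Ck_j.$$

\emph{The moves.} Because of the dilation, two vertices of $\mathcal T$ are neighbors in $\Z^d$ only if they are neighbors in $\mathcal T$. Also, a site outside $\mathcal T$ has at most one neighbor in $\mathcal T$, with the following exception. If $y$ is a junction with parent $x$ and children $z,z'$, the corners $o=x+z-y$ and $o'=x+z'-y$ have two neighbors in $\mathcal T$, namely $x,z$ and $x,z'$ respectively.

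For $u\in\mathcal T$, let $B_u$ be $\partial u$ with one site removed. We remove the parent of $u$, or $-e_1$ if $u$ is the root, except around the junctions. There, with the above notation, we remove $o$ from $\partial x$ and $o'$ from $\partial z'$ instead. These rules do not conflict, since stems have length at least $4$. They ensure that:
\begin{itemize}
\item $B_u$ contains the children of $u$;
\item a site outside $\mathcal T$ belongs to at most one set $B_u$;
\item a vertex of $\mathcal T$ belongs to no set other than that of its parent and that of at most one of its children.
\end{itemize}

Start from $\{0\}$ and replace $u$ by $B_u$, for the vertices $u$ taken in an admissible order. When the turn of $u$ comes, $u$ is present. The sites of $B_u$ which are outside $\mathcal T$, or are children of $u$, have never been present. If the parent of $u$ belongs to $B_u$, it has been removed and not put back. So each admissible order defines a history, and different orders define different histories. They all end in the same set $S_j$, formed by the sites outside $\mathcal T$ which lie in some $B_u$ and by the vertices which lie in the set of one of their children.

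\end{document}
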